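# A Short Proof of the Classification of Weak Asynchronous Models of Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Reiter classified distributed automata by their detection, acceptance, selection and fairness mechanisms, and proved that the resulting models have exactly seven levels of expressive power. We give a short, self-contained proof of this theorem. One synchronizer, in which only the formula for the next state varies, provides all the simulations between selection modes. A four-state automaton for non-complete graphs replaces the signalling protocol of the original separations, and the hardest impossibility result follows by placing one star configuration between two others. The only external result used is Dickson's lemma.

## 1 Introduction

Networks of cells, molecules or tiny robots are often modelled as graphs whose anonymous nodes all run the same finite-state machine. To say what such a network can decide about itself, one has to answer four questions.

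- *Detection.* Can a node count its neighbors in a given state, up to a threshold?
- *Acceptance.* Must a node halt when it gives an answer, or may it revise the answer?
- *Selection.* Does a step activate one node, all nodes, or any set of nodes?
- *Fairness.* Does the scheduler merely activate every node infinitely often, or does it produce every finite pattern of activations?

Esparza and Reiter [5] proved that the 24 combinations define exactly seven classes of graph languages. Later work on labeling properties [3] and on the emptiness problem [9] takes this classification from [5], and we know of no other proof of it. We simplify the three most laborious parts of the argument.

1. The proof in [5] that selection is irrelevant uses four separate machines and two lemmas on Kronecker covers. We use one construction with one invariant, after which each simulation takes a few lines. No mutual exclusion protocol is needed, and bipartite graphs need no separate treatment.
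2. To show that strong fairness without counting can beat counting without strong fairness, [5] recognizes a labeled triangle by testing degrees and sending signals around a cycle. We recognize the non-complete graphs with four states.
3. To show that non-counting automata cannot recognize even stars, [5] derives a cutoff from the minimal elements of predecessor sets. We observe that reachability passes to larger stars and stability to smaller ones, so that some odd star inherits both.

Several ingredients are borrowed. The modulo-three synchronizer is classical [1, 7, 8]. From [5] we take the activity flag, the use of the Kronecker cover, the chaining of copies of a graph, and the idea of applying Dickson's lemma to stars. Three of the four witness languages also come from [5], together with their protocols and symmetry arguments. Related impossibility arguments appear in [3], and lifting runs along coverings goes back to Angluin [10]. Bipartite doubling also relates parallel and serial updating in Hopfield networks [2]. Rule 3 in Section 4 rests on the familiar fact that strict local extrema form an independent set, as in Luby's algorithm [6].

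Section 2 defines the models and states the theorem. Sections 3 to 5 prove that there are at most seven classes, and Section 6 separates them. The Appendix contains the short proofs of the two lemmas of Section 2.

## 2 Distributed automata and their classes

Graphs are finite, simple, undirected and connected, and have at least two nodes. Their nodes carry labels from a finite alphabet Λ. *Unlabeled* means that Λ has one letter.

### 2.1 Distributed automata

**Machines.** A *machine* with counting bound β ≥ 1 is a tuple M = (Q, δ₀, δ, Y, N). Here Q is a finite set of states, δ₀: Λ → Q gives the initial states, δ: Q × {0,…,β}^Q → Q is the transition function, and Y, N ⊆ Q are disjoint.

**Runs.** A *configuration* on G = (V, E, λ) is a map C: V → Q, and the initial one is δ₀∘λ. The *view* of a node v, written view_v(C), assigns to each state the number of neighbors of v in that state, capped at β. For a *selection* S ⊆ V, the configuration C·S gives each v ∈ S the state δ(C(v), view_v(C)) and agrees with C elsewhere. We extend this notation to finite words of selections. A *schedule* is an infinite word of selections. Applied to the initial configuration, it produces a *run*.

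States in Y have the *verdict* "accept", and states in N have the verdict "reject". A configuration has a verdict if all its states have that verdict. A run has a verdict if all but finitely many of its configurations have it.

**Schedulers and automata.** A *liberal* scheduler permits all selections, an *exclusive* one permits the singletons, and a *synchronous* one permits only V. Reachability always refers to permitted selections. A schedule of permitted selections is *weakly fair* if it selects every node infinitely often. It is *strongly fair* if every finite word of permitted selections occurs in it infinitely often as a factor. Every such finite word extends to a fair schedule of either kind.

An *automaton* is a machine together with a selection mode and a kind of fairness, subject to the *consistency condition*: on each graph, all fair runs have a verdict, and it is the same one. Its *language* is the set of graphs it accepts. Automata with the same language are *equivalent*.

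The following two lemmas are all we need to know about strong fairness and about how to make a machine halt.

**Lemma 1.** *Fix a machine, a graph and a selection mode. Let a* plan *assign to every reachable configuration C a finite word w_C of permitted selections. Then every strongly fair run executes the plan infinitely often: at infinitely many times, it is in some configuration C and its schedule continues with w_C.*

A machine is *halting* if δ(q, P) = q for all q ∈ Y ∪ N and all P. It is *irrevocable* if transitions lead from Y only to Y, and from N only to N.

**Lemma 2.** *Every automaton with an irrevocable machine is equivalent to a halting automaton with the same counting bound and scheduler.*

### 2.2 The classification

As in [5], a type of automaton is named by four letters.

| Detection | Acceptance | Selection | Fairness |
|---|---|---|---|
| `d`: β = 1 | `a`: halting | `s`: liberal | `f`: weak |
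| `D`: any β | `A`: any machine | `S`: exclusive | `F`: strong |
| | | `$`: synchronous | |

We write 𝒢(X) for the class of languages of automata of type X, and we omit the letter `s`. For three-letter types, X ≤ X′ means that every capital letter of X occurs in X′. This implies 𝒢(X) ⊆ 𝒢(X′), because a capital letter either allows more machines or leaves fewer fair runs.

**Theorem 3** (Esparza and Reiter [5]).

1. *Fix the detection and acceptance modes. Under either kind of fairness, liberal and exclusive automata recognize the same languages. Synchronous automata recognize the same languages as weakly fair liberal ones.*
2. *Both 𝒢(`daf`) and 𝒢(`daF`) consist of the trivial languages, namely the empty language and the language of all graphs.*
3. *The classes of the seven types `daf`, `Daf`, `dAf`, `DaF`, `DAf`, `dAF`, `DAF` are pairwise distinct. Among these types, 𝒢(X) ⊆ 𝒢(X′) holds if and only if X ≤ X′, except possibly when X ∈ {`Daf`, `DAf`} and X′ = `dAF`.*

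The two exceptions are the inclusions left open in [5].

## 3 Halting without counting decides nothing

Let h be a partial map from the nodes of a graph K to those of a graph G. We call h *faithful at v* if it is defined at v and its neighbors, and maps the neighbors of v onto the neighbors of h(v), injectively unless β = 1. The definition of a view gives the following.

> (∗) Let h be faithful at v, and let v and its neighbors be in the same states as their images. If a step selects both v and h(v), or neither, then they are still in the same state afterwards.

**Lemma 4.** *Fix a liberal halting automaton and a graph G. The following holds for all large t. Let v be a node of a graph K, and let h be a label-preserving map to G, defined within distance t of v and faithful at all nodes at distance less than t from v. Then K and G receive the same verdict.*

*Proof.* Take a fair schedule S₀S₁… on G, and any t such that all nodes have halted by time t. Extend h⁻¹(S₀)…h⁻¹(S_{t−1}) to a fair schedule on K. By (∗) and induction on i ≤ t, at time i every node within distance t − i of v is in the state of its image. So v halts with the verdict of G. By consistency, this is the verdict of K. ∎

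**Theorem 5.** *Every `daF`-automaton gives all graphs the same verdict.*

*Proof.* For a graph G, let Gᵗ have the nodes (w, i), where w is a node of G and 0 ≤ i ≤ t is the *layer*. Give (w, i) the label of w. Join (u, i) and (w, j) if u and w are adjacent and |i − j| ≤ 1. This graph is connected, and since β = 1, its projection to G is faithful everywhere.

Given G and H, take t large and form K by adding one edge between layer t of Gᵗ and layer t of Hᵗ. Lemma 4 applies to a node in layer 0 of either half. Hence G, K and H receive the same verdict. ∎

One-state `daf`-automata recognize the trivial languages, so part 2 of Theorem 3 follows.

## 4 One synchronizer is enough

Given a machine M, we define machines M₁, …, M₄ that differ in one formula. Their states are the tuples

(p, q, i, b) ∈ Q × Q × ℤ₃ × {0, 1},

consisting of a previous state, a current state, a *phase* and a *flag*. A node with label a starts in (δ₀(a), δ₀(a), 0, 0). A state is accepting if p, q ∈ Y, and rejecting if p, q ∈ N.

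For a node in phase i, a neighbor is *behind* if its phase is i − 1, and *ahead* if its phase is i + 1. A selected node in state (p, q, i, b) acts as follows.

- If some neighbor is behind, it does nothing.
- Otherwise, if b = 0 and no neighbor is ahead, it sets b to 1.
- Otherwise it *ticks*, moving to (q, r, i + 1, 0).

To compute r, the node forms the view P consisting of the current states of its neighbors in phase i and the previous states of its neighbors ahead. Machine M_k then uses rule k.

| Rule | Value of r | Purpose |
|---|---|---|
| 1 | δ(q, P) | synchronous to liberal |
| 2 | δ(p, P) | exclusive to liberal, weak fairness |
| 3 | δ(q, P) if all neighbors are ahead, else q | exclusive to liberal, strong fairness |
| 4 | δ(q, P) if b = 1, else q | liberal to exclusive, strong fairness |

A sum capped at β is determined by its summands capped at β, so M_k needs only the counting bound of M. If M is halting and p, q ∈ Y ∪ N, then r ∈ {p, q}. In that case M_k is irrevocable, and Lemma 2 makes any automaton based on it halting. Thus all four simulations will preserve the detection and acceptance modes.

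In a run of M_k, the *clock* of a node is the number of its ticks so far. Let x₋₁ = x₀ be the initial configuration of M. For t ≥ 1, let x_t(v) be the value r computed by v at its t-th tick.

**Lemma 6.** *In every weakly fair run of M_k, under any selection mode:*

- (a) *The clocks of adjacent nodes differ by at most one, and all clocks tend to infinity.*
- (b) *At tick t + 1 of v, we have p = x_{t−1}(v), q = x_t(v) and P = view_v(x_t).*
- (c) *If x_t has a fixed verdict for all large t, then the run has that verdict.*

*Proof.* As long as adjacent clocks differ by at most one, "behind" and "ahead" mean "with a smaller clock" and "with a larger clock". A node never ticks while a neighbor is behind, so every step preserves this bound. A node with minimal clock ticks after at most two selections, so the minimum tends to infinity. This proves (a). A node u with clock c stores x_{c−1}(u) and x_c(u), which gives (b) and (c). ∎

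## 5 The selection mode does not matter

By Lemma 6(c), each simulation is correct once we show that x_t eventually has the verdict that the simulated automaton gives to the input graph G. This establishes both consistency and equivalence.

### 5.1 Selection under weak fairness

**Theorem 7.** *For fixed detection and acceptance modes, synchronous automata, weakly fair exclusive automata and weakly fair liberal automata recognize the same languages.*

*Proof.* Under either kind of fairness, the only synchronous schedule is V^ω. This schedule and all weakly fair exclusive schedules are weakly fair liberal schedules. So a weakly fair liberal automaton works unchanged in the other two modes.

If M is the machine of a synchronous automaton, use M₁. By Lemma 6(b), x₀, x₁, … is the synchronous run of M.

If M is the machine of a weakly fair exclusive automaton, use M₂. Then

x_{t+1}(v) = δ(x_{t−1}(v), view_v(x_t)).  (1)

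Consider the Kronecker cover of G. It has nodes V × {0, 1}, labeled as in G, and (u, 0) is adjacent to (v, 1) whenever u is adjacent to v. We run M on it under two weakly fair exclusive schedules.

- Take a weakly fair exclusive schedule on G and replace each v by (v, 0) followed by (v, 1). These two nodes are not adjacent. So after each pair of steps, both copies of every node are in the state of the original. This run has the verdict of G.
- Alternately sweep through V × {1} and V × {0}, one node at a time. Each side is an independent set. So by (1), after t sweeps the side V × {t mod 2} carries x_t, and the other side carries x_{t−1}.

Each connected component of the cover has at least two nodes and is therefore a legal input. Both schedules restrict to weakly fair exclusive schedules on it. By consistency, the second run also has the verdict of G on every component. Hence so does x_t for all large t. ∎

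### 5.2 Selection under strong fairness

**Theorem 8.** *For fixed detection and acceptance modes, strongly fair exclusive automata and strongly fair liberal automata recognize the same languages.*

*Proof.* Consider a strongly fair run of M₃ under liberal selection, or of M₄ under exclusive selection. Let S_t be the set of nodes that use the first alternative of their rule at tick t + 1. By Lemma 6(b),

x_{t+1} = x_t · S_t.

Call a configuration *level* if all phases are equal and all flags are 0. By Lemma 6(a) and connectivity, all clocks are then equal. From every reachable configuration, singleton selections lead to a level one: choose T above all clocks, and keep selecting a node with minimal clock until all clocks equal T.

*Exclusive to liberal, by M₃.* A node of S_t performs tick t + 1 strictly after all its neighbors. So S_t is independent, and selecting its nodes one by one also takes M from x_t to x_{t+1}.

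From a level configuration with clocks t, we can force S_t = {v} for any node v. Take the nodes in order of decreasing distance from v, and select each until it ticks. Then v ticks last, while every other node ticks before some neighbor. The resulting configuration is level again.

Now apply Lemma 1 to the plan "become level, then force {v₁}, …, {v_n}". It shows that every finite word of singletons occurs infinitely often in S₀S₁…. Listing the elements of S₀, S₁, … therefore gives a strongly fair exclusive schedule. Its run of M is in x_t at time |S₀| + … + |S_{t−1}|, which tends to infinity. So x_t eventually has the verdict of G.

*Liberal to exclusive, by M₄.* From a level configuration with clocks t, we can force S_t = S for any nonempty set S. First select each node of S once, which raises its flag. Then select all nodes once, in order of increasing distance from S. The nodes of S tick with flag 1. Every other node finds a neighbor ahead and ticks with flag 0. The resulting configuration is level again.

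As before, Lemma 1 shows that every finite word of nonempty selections occurs infinitely often in S₀S₁…. Inserting empty selections into suitable disjoint occurrences makes this a strongly fair liberal schedule, and only repeats configurations in the run x₀, x₁, … of M. So again x_t eventually has the verdict of G. ∎

Theorems 7 and 8 prove part 1 of Theorem 3.

## 6 Separating the classes

A *star* consists of a center adjacent to at least two leaves, with no further edges. We use four languages, the last three of them unlabeled.

| Language | Recognized by | Not recognized by |
|---|---|---|
| ℬ: graphs labeled black and white that have a black node | `dAf` | `DaF` |
| 𝒩: non-complete graphs | `dAF` | `DAf` |
| 𝒮: stars | `Daf` | `dAf` |
| ℰ: stars with an even number of leaves | `DaF` | `DAf`, `dAF` |

This table implies part 3 of Theorem 3. Let X ≰ X′ be among the seven types, so that some capital letter occurs in X but not in X′.

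- If it is `A`, then X ≥ `dAf` and X′ ≤ `DaF`. Use ℬ.
- If it is `F`, then X ≥ `dAF` or X ≥ `DaF`, while X′ ≤ `DAf`. Use 𝒩 or ℰ.
- If it is `D` and X′ ≤ `dAf`, use 𝒮. Otherwise X′ = `dAF`, and ℰ works unless X is `Daf` or `DAf`.

In the two exceptional cases, the reverse inclusion fails by the second item. Hence all seven classes are distinct.

It remains to verify the table. By Section 5, we may use exclusive selection to build automata and liberal selection to refute their existence.

#### Waiting for a label: the language ℬ

**Proposition 9.** *ℬ is in 𝒢(`dAf`) but not in 𝒢(`DaF`).*

*Proof.* Use the labels as states, with black accepting and white rejecting. A selected node turns black if it sees black, and otherwise keeps its state. This recognizes ℬ.

For the second claim, let G be the white triangle and K a cycle of length 3(t + 1) with exactly one black node. Choose v at distance more than t from that node, and let h wind K around G. For large t, Lemma 4 shows that a given `DaF`-automaton gives G and K the same verdict. ∎

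#### Finding two non-adjacent nodes: the language 𝒩

**Proposition 10.** *𝒩 is in 𝒢(`dAF`) but not in 𝒢(`DAf`).*

*Proof.* We use exclusive selection and states 0, 1, 2, ⊤. The initial state is 0, the state ⊤ is accepting, and the other three are rejecting. A selected node moves to ⊤ if it is in ⊤, sees ⊤, or sees both 1 and 2. Otherwise it advances along the cycle 0 → 1 → 2 → 0, except that it leaves 0 only if all its neighbors are in 0.

On a complete graph, at most one node is outside 0 at any time, and ⊤ never appears. Any other connected graph has a path u, v, w with u and w non-adjacent. Consider the plan that returns all nodes in 1 or 2 to 0, and then selects u once, w twice and v once. Unless ⊤ has already appeared, v sees both 1 and 2. By Lemma 1, ⊤ appears in every fair run, and it then spreads to all nodes.

For the second claim, consider the synchronous runs of any machine on the triangle and on the 4-cycle. Both graphs are 2-regular, so by induction all seven nodes are in the same state at every time. These runs are weakly fair, and only the triangle is complete. ∎

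#### Observing degrees: the language 𝒮

**Proposition 11.** *𝒮 is in 𝒢(`Daf`) but not in 𝒢(`dAf`).*

*Proof.* We use exclusive selection and β = 2, so that a node can tell whether its degree is 1. There is an initial state *init*, an accepting state *yes* and a rejecting state *no*. With the next proposition in mind, we also provide *leaf states* off, on, done and *hub states* 0, 1, 2, 3. A selected node follows the first applicable instruction.

1. In *yes* or *no*, it stays. If it sees *yes* or *no*, it adopts that state, preferring *no*.
2. In *init*, it moves to off if its degree is 1, and to 0 otherwise.
3. If it sees *init*, it stays.
4. If it and some neighbor are both in leaf states or both in hub states, it moves to *no*.
5. In a hub state it moves to *yes*. In a leaf state it stays.

On a star, instruction 4 never applies. The center eventually reaches *yes*, which spreads.

On any other graph, connectivity implies that each node of degree at least 2 has a neighbor of degree at least 2. Such a node never gets to instruction 5, so *yes* never appears. Moreover, some edge joins two nodes of degree at least 2, or the graph is a single edge. So instruction 4 eventually produces *no*, which spreads.

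For the second claim, let β = 1. In synchronous runs, all nodes of all unlabeled graphs then pass through the same sequence of states. ∎

#### Counting leaves: the language ℰ

**Proposition 12.** *ℰ is in 𝒢(`DaF`) but not in 𝒢(`DAf`).*

*Proof.* Replace instruction 5 by the following. In all cases not listed, the node stays.

- A leaf whose neighbor is in an even hub state switches from off to on, or from on to off. If its neighbor is in an odd hub state, it moves from on to done.
- A node in hub state i moves to i + 1 mod 4 if i is even and exactly one neighbor is on, or if i is odd and no neighbor is on.
- If all neighbors are done, a node in state 0 moves to *yes*, and a node in state 2 moves to *no*.

Non-stars are rejected as before. On a star, exclusive selection ensures that exactly one leaf is on when the center enters an odd state. That leaf, and no other, becomes done before the center leaves this state. So whenever the center's state is even, it equals twice the number of done leaves modulo 4. Any verdict is therefore correct.

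The following plan produces a verdict. Select all nodes in *init*. If the center's state is odd, select the leaf that is on, if any, and then the center. While some leaf is not done, switch the leaves so that exactly one is on, and select the center, that leaf, and the center again. Finally select the center. By Lemma 1, a verdict appears in every fair run, and it then spreads.

For the second claim, compare the synchronous runs on the stars with β + 1 and β + 2 leaves. By induction, the two centers always share a state, and so do all the leaves. The two stars thus receive the same verdict. ∎

The last proof uses Dickson's lemma [4]: *every infinite sequence a₁, a₂, … in ℕᵏ has indices i < j with a_i ≤ a_j in every coordinate.*

**Proposition 13.** *A `dAF`-automaton that accepts all even stars also accepts some odd star. In particular, ℰ is not in 𝒢(`dAF`).*

*Proof.* Call a configuration *stable* if it and all configurations reachable from it are accepting. A graph is accepted if and only if it has a reachable stable configuration. Indeed, a path to such a configuration extends to an accepting fair run. If there is none, then by Lemma 1 every fair run visits non-accepting configurations infinitely often.

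For configurations on stars, write C ⪯ D if D = C∘h for some map h that sends the center to the center and the leaves onto the leaves. Equivalently, C and D have the same center state and the same set of leaf states, and each leaf state is at least as frequent in D as in C.

Since β = 1, such a map h is faithful everywhere. By (∗), we have (C∘h)·h⁻¹(S) = (C·S)∘h for every selection S. Also, composing with h sends the initial configuration to the initial configuration, and it does not change the set of states that occur. Hence, for C ⪯ D:

- (i) if C is reachable, then so is D;
- (ii) if D is stable, then so is C.

For each even n ≥ 2, choose a reachable stable configuration C_n on the star with n leaves. Infinitely many of these share their center state and their set of leaf states. Dickson's lemma, applied to their vectors of leaf counts, gives even numbers n < m with C_n ⪯ C_m.

Obtain D from C_n by adding one leaf, in a leaf state that is more frequent in C_m than in C_n. Then C_n ⪯ D ⪯ C_m. So D is reachable by (i) and stable by (ii), and the star with n + 1 leaves is accepted. ∎

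This completes the proof of Theorem 3.

## 7 Conclusions

We have recovered the seven classes of [5], with all the inclusions and non-inclusions between them that are established there. The irrelevance of selection has a single explanation: a synchronizer organizes any fair run into rounds, and the formula applied at a tick determines which kind of run these rounds describe. Each simulation turns a machine with n states into one with 6n² states and the same counting bound.

We have not revisited the further results of [5] on Presburger-definable languages and on graphs of bounded degree, which the classification does not need. Our arguments do not decide whether 𝒢(`Daf`) or 𝒢(`DAf`) is contained in 𝒢(`dAF`).

## A Appendix: the lemmas of Section 2

*Proof of Lemma 1.* We use a standard concatenation argument, a version of which appears in [5]. List the reachable configurations as C₁, …, C_k. Let u₀ be the empty word, and put u_j = u_{j−1} w_D, where D = C_j·u_{j−1}. The word u_k occurs infinitely often in every strongly fair schedule. Each occurrence starts in some configuration C_j, and then executes the plan immediately after its prefix u_{j−1}. ∎

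*Proof of Lemma 2.* Call a node *decided* if its state is in Y ∪ N. Modify the machine as follows. A decided node keeps its state. An undecided node with a decided neighbor copies the least decided state it sees, in some fixed order on Q. All other transitions are unchanged. The new machine is halting.

Run both machines under the same fair schedule, and assume by symmetry that the old run accepts. By irrevocability, no state of N ever occurs in it. We claim that at every time, each node of the new run is either in Y or in the same state as in the old run.

This holds initially. While it holds, every decided node of the new run is in Y. So decided nodes stay in Y, and selected nodes with a decided neighbor move to Y. Any other selected node is undecided and has only undecided neighbors. It therefore has the same state and view in both runs, and makes the same transition. This proves the claim, and so the new run accepts too. ∎
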